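\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\sq}{\mathbin{\square}}

\title{Harper's local-global conjecture for edge boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harper asked whether all Cartesian powers of a graph have nested solutions to the edge-isoperimetric problem as soon as the graph and its square do. We prove that for the edge boundary the answer is yes for every graph. For induced edges it is therefore yes for every regular graph. Nothing is assumed about the optimal order of the square: we show that this order is forced, up to ties, by the equality case of an entropy inequality. The same argument treats grids and the Petersen graph together, and gives nested solutions to the induced edges problem on all products of trees and cliques.
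\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G=(V,E)$ and $A\subseteq V$, let $I(A)$ be the number of edges with both ends in $A$, and let $\Theta(A)$ be the number of edges with exactly one end in $A$. Put
\[
I_G(m)=\max_{|A|=m}I(A),\qquad \Theta_G(m)=\min_{|A|=m}\Theta(A).
\]
The edge-isoperimetric problem comes in two forms.

\textit{Induced Edges Problem:} for each $m$, find an $m$-element set attaining $I_G(m)$.

\textit{Cut Edges Problem:} for each $m$, find an $m$-element set attaining $\Theta_G(m)$.

Such sets are called \textit{optimal}. In an $r$-regular graph $\Theta(A)+2I(A)=r|A|$, so the two problems coincide there. A graph has \textit{nested solutions} for one of the problems if its vertices can be listed so that every initial segment is optimal. The list is then an \textit{optimal order}.

The \textit{Cartesian product} $G_1\sq\cdots\sq G_d$ has vertex set $V_{G_1}\times\cdots\times V_{G_d}$. Two tuples are adjacent if they differ in exactly one coordinate and are adjacent in that coordinate. We write $G^d$ when all factors equal $G$. Harper \cite{H64} and Lindsey \cite{L} showed that the lexicographic order is optimal for hypercubes and for products of cliques. These results were later explained by a \textit{local-global principle}, valid for both problems.

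\begin{theorem}[Ahlswede--Cai \cite{AC2}]\label{thm:AC}
If $G$ has nested solutions and the lexicographic order is optimal for $G^2$, then it is optimal for every $G^d$.
\end{theorem}

Several important products have nested solutions that are not lexicographic. These include the powers of the Petersen graph \cite{BDE} and of the $5$-cycle \cite{C}, and, for induced edges, grids and products of trees \cite{BL,AB}. Each case needed its own order and its own proof. Bezrukov, Kuzmanovski and Lim \cite{BKL} introduced the pull-push method and extended Theorem \ref{thm:AC} to block lexicographic orders, under several conditions on the blocks. Their theorem covers the Petersen graph and the $5$-cycle, but not grids.

These principles start from an order of a prescribed kind. Harper \cite{HB} asked whether any such prescription is needed. His question is recorded as a conjecture in \cite{K}, where it is stated for induced edges. It makes sense for both problems.

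\begin{conjecture}[Harper]\label{conj:H}
If $G$ and $G^2$ have nested solutions, then so does $G^d$ for every $d\geq 3$.
\end{conjecture}

The strongest result on this conjecture known to us is the following.

\begin{theorem}[Kuzmanovski \cite{K}]
Conjecture \ref{conj:H} holds for the Induced Edges Problem if $I_G(m)-I_G(m-1)\geq2$ for all $m\geq 3$.
\end{theorem}

Graphs with this property are called $\delta$-dense. The proof shows that their squares must be ordered lexicographically, so that Theorem \ref{thm:AC} applies. The hypothesis excludes every triangle-free graph on at least three vertices. We prove the conjecture for the Cut Edges Problem with no hypothesis at all.

\begin{theorem}\label{thm:intro}
Let $G$ be any graph. If $G$ and $G^2$ have nested solutions for the Cut Edges Problem, then so does $G^d$ for every $d$. In particular, for regular graphs Conjecture \ref{conj:H} holds for both problems.
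\end{theorem}

We also allow different factors and describe the optimal order explicitly. For induced edges our principle applies to trees as well as to regular graphs, so it contains both the grid and the Petersen theorems, given their two-dimensional cases. Some restriction on the graph is unavoidable for that problem (Section \ref{sec:end}).

We follow the plan proposed in \cite{K}: first determine the possible optimal orders, then prove a local-global principle for them. The first step rests on the entropy inequality of Diskin and Samotij \cite{DS}; the use of entropy for such problems goes back to \cite{AC1}. The equality cases of this inequality leave an optimal order no freedom except in breaking ties. Since $\Theta$ is invariant under complementation, the reverse of an optimal order is subject to the same constraint. Comparing the two, we find that the first and last blocks of $G$ agree at every level of a recursive partition. A condition of this kind is a hypothesis in \cite{BKL}, and here it becomes a theorem. It allows a pull-push argument to finish the proof.

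Section \ref{sec:def} defines the order and states the results in full. Section \ref{sec:comp} collects facts about compression, and Section \ref{sec:geo} determines the geometry of optimal orders. The proof is completed in Section \ref{sec:proof}. Sections \ref{sec:app} and \ref{sec:end} contain applications and open questions.

\section{Sequences, partitions and statement of the main result}\label{sec:def}

Write $[n]=\{1,\dots,n\}$. When a graph has nested solutions, we label its vertices so that each $[m]$ is optimal. The two problems are encoded by the sequences
\[
\delta_G(m)=I_G(m)-I_G(m-1),\qquad \theta_G(m)=\Theta_G(m-1)-\Theta_G(m),\qquad 1\leq m\leq |V_G|.
\]

A \textit{chain} is a nonempty finite sequence $X=(X(1),\dots,X(n))$ of real numbers. We write $|X|=n$, $F_X(m)=X(1)+\dots+X(m)$ and $\mu(X)=F_X(n)/n$. The chain $X+\gamma$ is obtained by adding $\gamma$ to each term, and $XY$ denotes concatenation. The \textit{dual} of $X$ is given by $X^*(m)=-X(n+1-m)$. We call $X$ \textit{strict} if $F_X(m)/m<\mu(X)$ for $1\leq m<n$. The dual of a strict chain is strict. Since $\Theta_G(m)=\Theta_G(|V_G|-m)$, we always have $\theta_G^*=\theta_G$. If $G$ is connected, then $\theta_G$ is strict.

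The \textit{slope} of a strict chain of length $n>1$ is the positive number
\begin{equation}\label{eq:slope}
\lambda(X)=\min_{1\leq m<n}\frac{\mu(X)-F_X(m)/m}{\log(n/m)}.
\end{equation}
Let $c(X)$ be the largest $m$ attaining the minimum, and write $X=X'X''$ with $|X'|=c(X)$. A chain of length one has slope $\infty$.

\begin{lemma}
The chains $X'$ and $X''$ are strict, and $\lambda(X')\geq\lambda(X)$.
\end{lemma}
\begin{proof}
Put $\lambda=\lambda(X)$, $c=c(X)$ and $\varphi(m)=m(\mu(X)-\lambda\log(n/m))$. Then $F_X\leq\varphi$ on $[n]$, with equality at $c$ and $n$. For $m<c$ this gives $F_X(m)/m\leq\mu(X')-\lambda\log(c/m)$, which proves the claims on $X'$. As $\varphi$ is strictly convex, for $c<m<n$ the point $(m,F_X(m))$ lies strictly below the chord joining $(c,F_X(c))$ and $(n,F_X(n))$. So $X''$ is strict.
\end{proof}

We now partition a strict chain $X$ with $|X|>1$. Start with the two \textit{pieces} $X'$ and $X''$. As long as some piece $u$ has $\lambda(u)<\lambda(X)$, replace it by the pieces $u'$ and $u''$. The final pieces are the \textit{blocks} of $X$. There are at least two of them, the first is $X'$, and all have slope at least $\lambda(X)$.

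A \textit{box} $Q=X_1\times\cdots\times X_d$ is the set $[|X_1|]\times\cdots\times[|X_d|]$ with the coordinatewise partial order and the weight $w(v)=\sum_iX_i(v_i)$. Its mean weight is $\mu(Q)=\sum_i\mu(X_i)$. An \textit{ideal} is a downward closed subset, and a \textit{filter} is an upward closed one. Let $M_Q(m)$ be the largest total weight of an ideal of size $m$.

An \textit{order} of $Q$ is a list of its points whose initial segments are ideals. It is \textit{optimal} if all of them have maximum weight, and $Q$ is \textit{nested} if it has an optimal order. An order \textit{starts with} $P$ if $P$ is an initial segment. It \textit{runs through} $P_1,\dots,P_k$ if it lists all of $P_1$, then all of $P_2$, and so on.

The \textit{canonical order} of a box of strict chains is defined recursively. If the box has more than one point, its \textit{leader} is the first factor of least slope. Replacing the leader by each of its blocks in turn partitions the box into \textit{slabs}. The canonical order runs through these slabs and orders each of them canonically.

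For example, the blocks of $\delta_{K_n}=(0,1,\dots,n-1)$ are single terms and the slope increases with $n$, so for products of cliques we obtain Lindsey's order. A tree on $n$ vertices has $\delta=(0,1,\dots,1)$. Here the second block is just the last term, and the slope decreases with $n$. So the canonical order of a grid ends with a layer perpendicular to a longest side. For the Petersen graph the blocks of $\delta$ are
\[
(0,1),\ (1),\ (1,2),\ (1,2),\ (2),\ (2,3).
\]

Our main result contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Suppose that the graphs $G_i$ and $G_i\sq G_j$ have nested solutions for the Cut Edges Problem for all $1\leq i\leq j\leq d$. Then so does $G_1\sq\cdots\sq G_d$. If the factors are connected, the canonical order of $\theta_{G_1}\times\cdots\times\theta_{G_d}$ is optimal for this graph.
\end{theorem}

For induced edges, regular factors can be mixed with trees, among other graphs.

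\begin{theorem}\label{thm:induced}
Consider the Induced Edges Problem. Let $G_1,\dots,G_d$ be connected graphs with nested solutions, such that $G_i\sq G_j$ has nested solutions for all $i<j$. Suppose that for each $i$, either $\delta_{G_i}$ is non-decreasing, or $G_i$ is regular and $G_i^2$ has nested solutions. Then the canonical order of $\delta_{G_1}\times\cdots\times\delta_{G_d}$ is optimal for $G_1\sq\cdots\sq G_d$.
\end{theorem}

Both theorems pass through the following recursive notion. A strict chain is \textit{tame} if
\begin{enumerate}
\item it is non-decreasing (this includes chains of length one), or
\item its blocks are tame, and its last block equals its first block plus a constant.
\end{enumerate}
In the second case the constant is positive, by strictness. In both cases all blocks of a tame chain are tame. Adding a constant to a chain, or multiplying it by a positive number, preserves its partition into blocks and its tameness.

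\section{Compression}\label{sec:comp}

The first two lemmas are standard, see \cite{B,HB}. We include the short proofs.

\begin{lemma}\label{lem:red}
Let $G_1,\dots,G_d$ have nested solutions for the Cut Edges Problem. Put $G=G_1\sq\cdots\sq G_d$ and $Q=\theta_{G_1}\times\cdots\times\theta_{G_d}$. Then $\Theta(A)=-w(A)$ for every ideal $A$, and $\Theta_G=-M_Q$. Moreover, $G$ has nested solutions if and only if $Q$ is nested. The same holds for the Induced Edges Problem, with $I$ and $\delta$ in place of $-\Theta$ and $\theta$.
\end{lemma}
\begin{proof}
Every edge lies in one axis-parallel line, and an ideal meets each line in an initial segment. Summing over lines gives $\Theta(A)=-w(A)$. Given any set, replace its part in each line of direction $i$ by the initial segment of the same size. This does not increase the number of cut edges inside these lines or between them, and it does not decrease the number of induced edges. The operation preserves inclusions, and it lowers the sum of coordinates unless it changes nothing. Repeating it turns any increasing sequence of optimal sets into an increasing sequence of optimal ideals.
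\end{proof}

A \textit{face} of a box is obtained by fixing some of the coordinates.

\begin{lemma}\label{lem:comp}
Let $P$ and $R$ be boxes, and fix an optimal order of $P$. Given an ideal of $P\times R$, replace its part in each face $P\times\{r\}$ by the initial segment of the same size. The result is an ideal of the same size and at least the same weight.
\end{lemma}
\begin{proof}
The parts are ideals of $P$, and their sizes do not increase as $r$ increases in $R$.
\end{proof}

A \textit{sub-box} is a product of segments of the factors.

\begin{lemma}\label{lem:int}
Suppose that a sub-box $P$ occupies consecutive positions in an optimal order of $Q$. Let $S$ be the set of points before it.
\begin{enumerate}
\item[(a)] The induced order of $P$ is optimal, and it may be replaced by any other optimal order of $P$.
\item[(b)] Let $P_1$ be a sub-box with $|P_1|=|P|$. Let $S_1$ be an ideal disjoint from $P_1$, with the same size and weight as $S$, such that $S_1\cup P_1$ is an ideal. Then $M_{P_1}\leq M_P$.
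\end{enumerate}
\end{lemma}
\begin{proof}
If $D$ is an ideal of $P_1$, then $S_1\cup D$ is an ideal of $Q$. So $w(D)$ is at most the weight of the first $|D|$ points of $P$. This proves (b), and the case $(S_1,P_1)=(S,P)$ proves (a).
\end{proof}

We will use (a) without further mention. Note also that reflecting all coordinates maps $X_1\times\cdots\times X_d$ to $X_1^*\times\cdots\times X_d^*$, reverses the partial order and negates the weights. Hence an optimal order of a box, read backwards, gives an optimal order of the dual box.

\section{Geometry of optimal orders}\label{sec:geo}

In this section all chains are strict. For a box $Q$ let $\lambda(Q)$ be the least slope of a factor. The next inequality is a form of the main theorem of \cite{DS}, and the proof is theirs. What we need is its equality case.

\begin{lemma}\label{lem:ent}
Let $Q=X_1\times\cdots\times X_d$, $|Q|>1$ and $\lambda=\lambda(Q)$. Every nonempty ideal $A$ satisfies
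\[
\frac{w(A)}{|A|}\leq\mu(Q)-\lambda\log\frac{|Q|}{|A|}.
\]
Equality holds if and only if $A=[a_1]\times\cdots\times[a_d]$, where $F_{X_i}(a_i)/a_i=\mu(X_i)-\lambda\log(|X_i|/a_i)$ for all $i$.
\end{lemma}
\begin{proof}
Let $\xi$ be a uniformly random point of $A$, and let $a_i$ be the number of points of $A$ on the line through $\xi$ in direction $i$. Then $\mathbb E\log a_i$ is the conditional entropy $H(\xi_i\mid \xi_j,\ j\neq i)$. By \eqref{eq:slope},
\[
\frac{w(A)}{|A|}=\sum_i\mathbb E\,\frac{F_{X_i}(a_i)}{a_i}\leq\mu(Q)-\lambda\log|Q|+\lambda\sum_iH(\xi_i\mid\xi_j,\ j\neq i).
\]
The last sum is at most $\sum_iH(\xi_i\mid\xi_j,\ j<i)=\log|A|$. If equality holds, then $\xi_1$ is independent of the other coordinates. The numbering is arbitrary, so the same is true of every $\xi_i$, and $A$ is a product. For a product, the stated condition is exactly the condition for equality.
\end{proof}

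Call an ideal \textit{tight} if it attains equality. Let $c(Q)$ be the largest size of a tight ideal other than $Q$. By the lemma, $\lambda(Q)$ and $c(Q)$ are computed from $M_Q$ just as $\lambda(X)$ and $c(X)$ are computed from $F_X$ in \eqref{eq:slope}. Therefore, for boxes $P_1$ and $P$ of equal size and equal mean,
\begin{equation}\label{eq:mono}
M_{P_1}\leq M_P\quad\Longrightarrow\quad\lambda(P)\leq\lambda(P_1),\ \text{ and }\ c(P_1)\leq c(P)\text{ if }\lambda(P)=\lambda(P_1).
\end{equation}

\begin{theorem}\label{thm:rigid}
Every optimal order of a box $Q$ with $|Q|>1$ starts with a sub-box of size $c(Q)$ that is obtained by replacing one factor $X_i$ of least slope by $X_i'$.
\end{theorem}
\begin{proof}
The initial segment of size $c(Q)$ is tight, because it has maximum weight. By Lemma \ref{lem:ent} it is a product in which only factors of least slope are shortened. By the maximality of $c(Q)$ only one factor $X_i$ is shortened, and its length is $c(X_i)$.
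\end{proof}

The theorem applies again to both parts of $Q$, so it determines an optimal order up to ties between slopes. In the rest of this section the blocks of a chain $J$ are denoted by $J_0,J_1,\dots$. Repeated use of the theorem gives the following fact.
\begin{quote}
$(\ast)$ If $\lambda(J)\leq\lambda(K)$ and an optimal order of $J\times K$ starts with $J'\times K$, then it runs through $J_0\times K,\ J_1\times K,\dots$. If $\lambda(J)<\lambda(K)$, then every optimal order does so.
\end{quote}

Next we show that a tie can be broken either way, and that it forces a close relation between the two chains.

\begin{lemma}\label{lem:tie}
Let $J\times K$ be nested, with $|J|>1$ and $\lambda(J)\leq\lambda(K)$. Let $J_0,\dots,J_k$ be the blocks of $J$.
\begin{enumerate}
\item[(a)] Some optimal order runs through $J_0\times K,\dots,J_k\times K$.
\item[(b)] Suppose that $\lambda(J)=\lambda(K)$. Then $K$ also has $k+1$ blocks, and for all $i,j$
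\[
\frac{|J_i|}{|J|}=\frac{|K_i|}{|K|},\qquad\mu(J_i)-\mu(J)=\mu(K_i)-\mu(K),\qquad M_{J_i\times K_j}=M_{J_j\times K_i}.
\]
Moreover, some optimal order runs through the cells $J_i\times K_j$ in the lexicographic order of $(i,j)$, and another does so in the lexicographic order of $(j,i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|J|+|K|$. By $(\ast)$ we may assume that $\lambda(J)=\lambda(K)=\lambda$. It suffices to prove (b), which is symmetric in $J$ and $K$. By Theorem \ref{thm:rigid} we may therefore assume that an optimal order starts with $J'\times K$ and that $c(J\times K)=|J'||K|$. This order runs through the slabs $J_i\times K$. Since $\lambda(K)\leq\lambda(J_i)$, the induction hypothesis lets us order each slab by the blocks of $K$. We obtain an optimal order $\mathcal O$ that runs through the cells $J_i\times K_j$ in the lexicographic order of $(i,j)$.

Subtracting constants, assume that $\mu(J)=\mu(K)=0$. For $s\in[0,1]$, let $J^s$ and $K^s$ be the initial parts of $J$ and $K$ of lengths $s|J|$ and $s|K|$. Call $s$ \textit{matched} if both lengths are integers and
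\[
\frac{F_J(s|J|)}{|J|}=\frac{F_K(s|K|)}{|K|}.
\]
The points $0$ and $1$ are matched. If $s$ and $t$ are matched, then $J^s\times K^t$ and $J^t\times K^s$ have the same size and weight.

\textit{Step 1: the first blocks correspond.} Put $t=|J'|/|J|$. Since $J\times K'$ is tight, $|K'|/|K|\leq t$. If the inequality were strict, the size of $J\times K'$ would lie strictly between the sizes of the initial segments $J'\times K'$ and $J'\times K$ of $\mathcal O$. The initial segment of that size would be tight, and so would have the form $J'\times[b]$ with $c(K)<b<|K|$. This contradicts Lemma \ref{lem:ent} and the definition of $c(K)$. Hence $|K'|/|K|=t$. Also $\mu(J')=\lambda\log t=\mu(K')$, so $t$ is matched.

\textit{Step 2: all blocks correspond.} Let $u$ and $v$ be pieces that occur in the constructions of the blocks of $J$ and $K$. Suppose that both extend between the same matched points $s$ and $s_1$, where $t\leq s<s_1$. Then $\mu(u)=\mu(v)$. In $\mathcal O$, the box $u\times K$ comes directly after the initial segment $J^s\times K$, and $J'\times v$ comes directly after the initial segment $J'\times K^s$. Apply Lemma \ref{lem:int}(b) with $S_1=J\times K^s$ and with $S_1=J^s\times K'$, respectively. We get
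\[
M_{J\times v}\leq M_{u\times K},\qquad M_{u\times K'}\leq M_{J'\times v}.
\]
In each inequality the two boxes have equal size and mean, and $J,K,J',K'$ have slopes at least $\lambda$. By \eqref{eq:mono}, the first inequality gives $\lambda(u)\leq\lambda(v)$ if $\lambda(v)<\lambda$. The second gives $\lambda(v)\leq\lambda(u)$ if $\lambda(u)<\lambda$. So either both $u$ and $v$ are blocks, or $\lambda(u)=\lambda(v)<\lambda$.

In the latter case, \eqref{eq:mono} applied to both inequalities gives $c(u)/|u|=c(v)/|v|$. It follows from \eqref{eq:slope} that $\mu(u')=\mu(v')$. Thus $u$ and $v$ are split at the same point, and this point is matched. Starting from $u=J''$ and $v=K''$, we conclude that the blocks of $J$ and $K$ have the same endpoints, all matched. This proves the statements on their number, sizes and means.

\textit{Step 3: transposition.} Let $S$ be the union of the cells that precede $J_i\times K_j$ in $\mathcal O$. Let $S_1$ be the union of the transposed cells, where the transpose of $J_a\times K_b$ is $J_b\times K_a$. By Step 2, $S$ and $S_1$ have the same size and weight. Lemma \ref{lem:int}(b) gives $M_{J_j\times K_i}\leq M_{J_i\times K_j}$. This holds for all $i,j$, so equality holds. All cells are nested. Running through them in the transposed order therefore produces the same sequence of weights as $\mathcal O$, and is optimal.
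\end{proof}

If $J\times K$ is nested, let $J*K$ be the chain of weights along an optimal order. Its partial sums are $M_{J\times K}(m)$, so it does not depend on the order chosen, and $J*K=K*J$.

\begin{lemma}\label{lem:root}
If $X\times X$ and $Y\times Y$ are nested and $X*X=Y*Y$, then $X=Y$.
\end{lemma}
\begin{proof}
First let $J,K$ be as in Lemma \ref{lem:tie}. By that lemma and Lemma \ref{lem:ent}, the chain $J*K$ is strict, has slope $\lambda(J)$, and splits into $J'*K$ and $J''*K$. For a piece $u$ of $J$, the slope of $u*K$ is $\min(\lambda(u),\lambda(K))$. This is below $\lambda(J)$ exactly when $\lambda(u)<\lambda(J)$, and then $u*K$ splits into $u'*K$ and $u''*K$. So the blocks of $J*K$ are the chains $J_i*K$.

Now use induction on $|X|=|Y|$, the case of length one being clear. The blocks of $X*X$ are the chains $X_i*X$. Since $\lambda(X)\leq\lambda(X_i)$, the blocks of $X_i*X$ are the chains $X_i*X_j$. The same holds for $Y$. Hence $X_i*X_i=Y_i*Y_i$ for all $i$, and $X_i=Y_i$ by induction.
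\end{proof}

The next theorem is where invariance under complementation enters. We need it only when $N^*=N$, but the induction requires the more general form.

\begin{theorem}\label{thm:sym}
If $N\times N$ and $N\times N^*$ are nested, then $N^*=N-2\mu(N)$ and $N$ is tame.
\end{theorem}
\begin{proof}
We use induction on $n=|N|$. Assume that $n>1$ and $\mu(N)=0$, and let $N_0,\dots,N_k$ be the blocks of $N$.

\textit{Step 1: the blocks of $N^*$ are $N_k^*,\dots,N_0^*$.} Call $t\in[n-1]$ a \textit{seam} of an optimal order of $N\times N$ if the order starts with $[t]\times N$. An order with a seam cannot start with $N\times N'$, because neither of these two sets contains the other. By Theorem \ref{thm:rigid} and $(\ast)$, every boundary between blocks of $N$ is then a seam. The first order in Lemma \ref{lem:tie}(b) has no other seams. So the boundaries between blocks form the smallest nonempty set of seams of an optimal order. Reading orders backwards is a bijection between the optimal orders of $N\times N$ and those of $N^*\times N^*$, and it turns a seam $t$ into a seam $n-t$. The claim follows.

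\textit{Step 2: $\lambda(N)=\lambda(N^*)$.} Suppose that $\lambda(N)<\lambda(N^*)$. An optimal order of $N\times N^*$ then starts with $N'\times N^*$. Read backwards, it gives an optimal order of $N^*\times N$ that starts with $(N'')^*\times N$. By Theorem \ref{thm:rigid}, this order also starts with $N^*\times N'$. That is impossible, as neither set contains the other. The case $\lambda(N)>\lambda(N^*)$ is symmetric.

\textit{Step 3: comparison of blocks.} We can now apply Lemma \ref{lem:tie}(b) to both $N\times N$ and $N\times N^*$. It shows that the cells $N_i\times N_i$ and $N_i\times N_i^*$ are nested. Put $Y_i=N_i-\mu(N_i)$. By induction, $N_i$ is tame and $N_i^*=Y_i-\mu(N_i)$.

The cells of $N\times N^*$ with indices $(i,k-i)$ and $(k-i,i)$ are $N_i\times N_i^*$ and $N_{k-i}\times N_{k-i}^*$. Lemma \ref{lem:tie}(b) therefore gives $Y_i*Y_i=Y_{k-i}*Y_{k-i}$, and Lemma \ref{lem:root} gives $Y_i=Y_{k-i}$. In particular $N_k$ and $N_0$ differ by a constant, so $N$ is tame. Finally, the block of $N^*$ with index $i$ is $N_{k-i}^*$, which differs from $N_i$ by a constant. These two blocks have the same mean by Lemma \ref{lem:tie}(b). So they are equal, and $N^*=N$.
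\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to prove a local-global principle for tame chains.

\begin{theorem}\label{thm:tame}
If $X_1,\dots,X_d$ are tame and $X_i\times X_j$ is nested for all $i<j$, then the canonical order of $X_1\times\cdots\times X_d$ is optimal.
\end{theorem}

We prove it together with the following statement, in which the chain $J$ need not be strict and its partition need not be the one into blocks.

\begin{proposition}\label{prop:slab}
Let $R_1,\dots,R_s$ be tame chains such that $R_i\times R_j$ is nested for all $i<j$, and put $R=R_1\times\cdots\times R_s$. Let $J=J_1\cdots J_p$ be a concatenation of $p\geq2$ tame chains. Suppose that for each $i$ some optimal order of $J\times R_i$ runs through $J_1\times R_i,\dots,J_p\times R_i$. Then some optimal order of $J\times R$ runs through $J_1\times R,\dots,J_p\times R$.
\end{proposition}

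\begin{proof}[Proof of Theorem \ref{thm:tame} and Proposition \ref{prop:slab}]
We use induction on the sum $\sigma$ of the lengths of the factors. The theorem is trivial if $d=1$ or if the box is a single point. Otherwise, let $J$ be the leader, partitioned into its blocks. Lemma \ref{lem:tie}(a) verifies the hypothesis of the proposition. So the proposition for the same $\sigma$ gives an optimal order that runs through the slabs. The factors of each slab are tame and have nested pairwise products, so by induction the slabs can be ordered canonically.

It remains to prove the proposition, assuming both statements for smaller $\sigma$.

\medskip
\textit{Preparation.} Factors $R_i$ of length one can be discarded, and the case $s\leq1$ is trivial. So let $s\geq2$, and number the $R_i$ so that $R_1$ has the least slope. If $\lambda(J_a)<\lambda(R_1)$, replace $J_a$ by its blocks. This preserves the hypothesis, by $(\ast)$, and it only strengthens the conclusion. We may thus assume that
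\begin{equation}\label{eq:fine}
\lambda(J_a)\geq\lambda(R_1)\quad\text{for all }a.
\end{equation}

Let $\mathcal O$ be the order that runs through the slabs $J_a\times R$ and is canonical on each. It is optimal on each slab, by induction. A canonical order restricts to the canonical order on every face. Indeed, if the coordinate of the leader is fixed, then the face lies in one slab; otherwise the leader of the box also leads the face. By induction, therefore, $\mathcal O$ restricts to an optimal order on every proper face of $J\times R$.

Call an ideal \textit{aligned} if it contains $J_a\times R$ whenever it meets $J_{a+1}\times R$. It suffices to find, for each $m$, an aligned ideal of size $m$ and maximum weight. Among the ideals of size $m$ and maximum weight, choose $A$ so that the sum of the positions of its points in $\mathcal O$ is least. By Lemma \ref{lem:comp}, $A$ meets every proper face in an initial segment.

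Suppose that $A$ is not aligned. Then for some $a$, with $W=J_a$ and $Z=J_{a+1}$, both sets
\[
U=(W\times R)\setminus A,\qquad B=A\cap(Z\times R)
\]
are nonempty. Here $U$ is a filter of $W\times R$ and $B$ is an ideal of $Z\times R$. Every point of $U$ precedes every point of $B$ in $\mathcal O$, so no two such points lie in a common proper face. It follows that
\begin{equation}\label{eq:sep}
\text{in each coordinate $R_i$, all values taken on $B$ are smaller than all values taken on $U$.}
\end{equation}

If $A$ met a slab after $Z\times R$, it would contain a copy of $Z\times R_1$ in some face parallel to $J\times R_1$. Then $B$ would take all values in $R_1$, contrary to \eqref{eq:sep}. In the same way, $A$ contains all slabs before $W\times R$. So $A$ is the union of the first $a$ slabs, with $U$ removed and $B$ added. We distinguish the two ways in which $R_1$ can be tame.

\medskip
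\textit{Case 1: $R_1$ is non-decreasing.} Let $y$ be the largest $R_1$-coordinate on $B$, and let $x$ be the smallest on $U$. Then $y<x$. Put $P=J\times R_2\times\cdots\times R_s$, and let $e$ be the number of points in the first $a$ slabs of $P$. The faces with $R_1$-coordinate $y$ and $x$ are copies of $P$. The set $A$ meets them in initial segments of sizes $e+\beta$ and $e-\eta$, where $\beta,\eta>0$.

Take the first $e$ points of $P$, remove the last $\eta$ of them, and add the $\beta$ points in positions $e+1,\dots,e+\beta$. By \eqref{eq:sep} for $R_2$, no removed point lies below an added one, so the result is an ideal. Hence
\[
M_P(e+\beta)+M_P(e-\eta)\leq M_P(e)+M_P(e+\beta-\eta).
\]
Let $q=\min(\beta,\eta)$. Shorten the segment of $A$ in the face $y$ by $q$ points, and lengthen the one in the face $x$ by $q$ points. The new sizes are $e$ and $e+\beta-\eta$, in some order. The sizes of the segments are still non-increasing along $R_1$, so we obtain an ideal. Its weight exceeds that of $A$ by at least $q(R_1(x)-R_1(y))\geq0$. Its sum of positions is smaller, since $q$ points have moved to an earlier slab. This contradicts the choice of $A$.

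\medskip
\textit{Case 2: the first and last blocks of $R_1$ are $Y$ and $Y^+=Y+\gamma$, where $\gamma>0$.} Put $T=R_2\times\cdots\times R_s$. The canonical order of $R$ starts with $Y\times T$ and ends with $Y^+\times T$. In each face parallel to $R$, the set $B$ forms an initial segment and $U$ forms a final segment. By \eqref{eq:sep}, neither takes all values in $R_2$. Therefore
\[
B\subseteq Z\times Y\times T,\qquad U\subseteq W\times Y^+\times T.
\]
Identify $W\times Y^+$ with $(W+\gamma)\times Y$, which preserves weights. This places both $U$ and $B$ in the box
\[
\widetilde J\times Y\times T,\qquad \widetilde J=(W+\gamma)Z,
\]
whose factors have a smaller sum of lengths. We check the hypotheses of the proposition for this box, with $\widetilde J$ partitioned into $W+\gamma$ and $Z$.
\begin{enumerate}
\item The chains $W+\gamma$, $Z$ and $Y$ are tame. For $j\geq2$ the box $Y\times R_j$ is nested, by Lemma \ref{lem:tie}(a) applied to $R_1\times R_j$.
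\item For $j\geq2$, some optimal order of $(WZ)\times R_j$ starts with $W\times R_j$. It stays optimal when $\gamma$ is added to $W$, because its initial segments contain as many points of $W\times R_j$ as possible.
\item By \eqref{eq:fine} and Lemma \ref{lem:tie}(a), there is an optimal order of $J\times R_1$ that runs through the slabs, in which $W\times R_1$ ends with $W\times Y^+$ and $Z\times R_1$ starts with $Z\times Y$. Let $S$ be the set of points before $W\times Y^+$. No point of $W\times Y^+$ lies below a point of $Z\times Y$. So under our identification, the union of $S$ with any ideal of $\widetilde J\times Y$ is an ideal of $J\times R_1$. Hence the order induced on $\widetilde J\times Y$ is optimal, and it starts with $(W+\gamma)\times Y$.
\end{enumerate}

Now remove $U$ from the first slab of $\widetilde J\times Y\times T$ and add $B$. By \eqref{eq:sep} for $R_2$, this gives an ideal. By induction there is an aligned ideal of the same size and at least the same weight. It is described in the same way by a filter $U_1$ of $W\times Y^+\times T$ and an ideal $B_1$ of $Z\times Y\times T$, one of which is empty. They satisfy
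\[
|B_1|-|U_1|=|B|-|U|,\qquad w(B_1)-w(U_1)\geq w(B)-w(U).
\]
The set $U_1$ is also a filter of $W\times R$, and $B_1$ is an ideal of $Z\times R$. Removing $U_1$ from the first $a$ slabs of $J\times R$ and adding $B_1$ gives an aligned ideal of size $m$ and maximum weight, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the factors are connected. Each $\theta_{G_i}$ is strict and equal to its dual. By Lemma \ref{lem:red}, $\theta_{G_i}\times\theta_{G_j}$ is nested for all $i\leq j$. Theorem \ref{thm:sym} shows that each $\theta_{G_i}$ is tame. Theorem \ref{thm:tame} and Lemma \ref{lem:red} complete the proof in this case.

For the general case, consider a graph $G$ on $n$ vertices that has nested solutions, with components of sizes $b_1\leq\dots\leq b_t$. The sets without cut edges are the unions of components. An optimal order has at most $t+1$ initial segments of this kind, and it needs one of every size that such a union can have. The $t+1$ sizes $0,b_1,b_1+b_2,\dots,n$ are distinct, and $n-b_1$ is a further one unless $b_1=b_t$. So all components have the same size $b$, and the order runs through them one by one.

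For $0\leq m\leq b$ and $0\leq j<t$ we have $\Theta_G(jb+m)=\Theta_G(m)$. Indeed, we can add $j$ other components to $[m]$, or delete the first $j$ components from $[jb+m]$. Thus $\theta_G$ consists of $t$ copies of a strict chain $Y$, with $Y^*=Y$ and $\mu(Y)=0$. Every component has nested solutions with sequence $Y$. If $t\geq2$, the union of the first two has nested solutions with sequence $YY$.

Let $Y_i$ be the chain obtained in this way from $G_i$. For all $i,j$, the nested box $\theta_{G_i}\times\theta_{G_j}$ is a union of copies of $Y_i\times Y_j$. By Lemma \ref{lem:ent}, nonempty proper ideals of a copy have negative weight. So when $m$ is a multiple of $|Y_i||Y_j|$, the ideals of size $m$ and maximum weight are unions of copies. An optimal order therefore runs through the copies one by one. It follows that $Y_i\times Y_j$ is nested. If $G_i$ is disconnected, it also follows that $(Y_iY_i)\times Y_j$ has an optimal order that runs through its two copies, since this box is an ideal of $\theta_{G_i}\times\theta_{G_j}$.

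As before, each $Y_i$ is tame and $P=Y_1\times\cdots\times Y_d$ is nested. Hence every component of $G_1\sq\cdots\sq G_d$ has nested solutions, and its minimum numbers of cut edges are given by $-M_P$. We may assume that $d\geq2$ and that $G_1$ is disconnected. Apply Proposition \ref{prop:slab} to $(Y_1Y_1)\times Y_2\times\cdots\times Y_d$. By Lemma \ref{lem:red}, there are two components of the product in whose union it is optimal to fill one before entering the other. This property depends only on $M_P$, so it holds for any two components. Applying it repeatedly, we find optimal sets of all sizes with at most one partly filled component. So filling the components one by one, each in an optimal order, is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
If $G_i$ is connected and has more than one vertex, then $\delta_{G_i}$ begins with $0,1$. So if this sequence is non-decreasing, it is strict and tame. If $G_i$ is connected and $r$-regular, then $\delta_{G_i}=(r+\theta_{G_i})/2$. This chain is tame by Theorem \ref{thm:sym} when $G_i^2$ has nested solutions. Now apply Theorem \ref{thm:tame} and Lemma \ref{lem:red}.
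\end{proof}

\section{Applications of the main result}\label{sec:app}

Since the two problems coincide on regular graphs, Theorem \ref{thm:main} gives the following.

\begin{corollary}
Let $\mathcal G$ be a family of regular graphs with nested solutions. All finite products of members of $\mathcal G$ have nested solutions if and only if all products of two members, not necessarily distinct, do.
\end{corollary}

Trees, cycles and cliques have non-decreasing $\delta$-sequences, and the Petersen graph is regular. So the existence of nested solutions for the products studied in \cite{H64,L,BL,AB,BDE,C} follows from Theorem \ref{thm:induced} and the two-dimensional cases. This is the common treatment of grids and the Petersen graph that Harper asked for, see \cite[Section 1]{BKL}. The factors may also be mixed. For paths and cliques the next statement is Conjecture 7.1 of \cite{BKL}.

\begin{corollary}
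Every product of trees and cliques has nested solutions for the Induced Edges Problem.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:induced} it suffices to consider two factors. Two trees are covered by \cite{AB}, and two cliques by \cite{L}. An ideal of size $m$ in $(0,1,\dots,1)\times(0,1,\dots,q-1)$ has rows of lengths $q\geq a_1\geq a_2\geq\cdots$, and its weight is $m-a_1+\sum_j\binom{a_j}{2}$. Suppose that a nonempty row comes after the first incomplete one. Move a point from the last nonempty row to the first incomplete row. The sum of binomial coefficients grows by at least $1$, and $m-a_1$ drops by at most $1$. So the lexicographic order is optimal.
\end{proof}

Because the order no longer has to be guessed, the question for all powers becomes a short computation.

\begin{corollary}
Let $G$ be a connected graph with nested solutions for the Cut Edges Problem. Given $\theta_G$, one can decide in time polynomial in $|V_G|$ whether all powers of $G$ have nested solutions for this problem.
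\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} it is enough to test whether the canonical order of $Q=\theta_G\times\theta_G$ is optimal. Comparing two slopes amounts to comparing powers of rational numbers with polynomially bounded integer exponents. An ideal of $Q$ is a non-increasing sequence of row lengths, so $M_Q$ can be computed by dynamic programming over the row number, the row length and the total size.
\end{proof}

\section{Concluding remarks and future directions}\label{sec:end}

Sections \ref{sec:geo} and \ref{sec:proof} concern sequences of real numbers, so Theorem \ref{thm:main} holds with the same proof for graphs with positive edge weights.

For the Induced Edges Problem, regularity cannot simply be dropped from Theorem \ref{thm:intro}. Let $G$ be the disjoint union of $K_4$, $K_2$ and $K_1$. The components of $G^2$, in order of decreasing degree, are of the types $K_4^2$, $K_4\sq K_2$, $K_4$, $K_2^2$, $K_2$ and $K_1$. A direct comparison of their $\delta$-sequences shows that no edges are lost by moving vertices from a later component to an earlier one until the earlier is full or the later is empty. So $G^2$ has nested solutions, and so does $G$.

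In $G^3$, the sets that maximize $I(A)-\frac32|A|$ consist of all components of degree above $3$ together with any of those of degree $3$. There are four of the latter, of sizes $4,4,4,8$. The maximizers thus have six different sizes, and every optimal set of one of these sizes is a maximizer. But an increasing sequence of maximizers has at most five members. Hence $G^3$ has no nested solutions.

We have not determined which irregular graphs satisfy Conjecture \ref{conj:H} for induced edges. Theorem \ref{thm:tame} settles it whenever $\delta_G$ is tame. Two further questions remain for the Cut Edges Problem. Can the products $G_i\sq G_i$ be omitted from the hypothesis of Theorem \ref{thm:main}? And if $G$ and a single power $G^d$ with $d\geq3$ have nested solutions, must $G^2$ have them too?

\end{document}
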